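\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remarks}
{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\it Proof\/}.}{{\hfill $\Box$}\smallskip\par}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\La}{\Lambda}
\newcommand{\bd}{\bar d}
\newcommand{\wz}{\widetilde{\zeta}}
\DeclareMathOperator{\lcm}{lcm}

\title{Saito duality for roots of the monodromy\\ in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an invertible polynomial and $f^T$ its Berglund--H\"ubsch transpose. For non-degenerate $f$ in three variables, with one family of exceptions, Ebeling and Gusein-Zade proved that if the reduced monodromy zeta functions of $f$ and $f^T$ have formal roots of the canonical degrees, then they have Saito dual ones. We give a necessary and sufficient condition for the existence of Saito dual roots which applies to every invertible polynomial. We extend the three-variable theorem to all non-resonant polynomials in any number of variables and determine exactly where it fails in four variables. If rational exponents are allowed in the roots, it is true for at most four variables and false for five or more.
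\end{abstract}

\section*{Introduction}
K.~Saito \cite{Sa} noticed that Arnold's strange duality acts on the characteristic polynomials of the monodromy by the involution
$$
\varphi(t)=\prod_{m|d}(1-t^m)^{s_m}\ \longmapsto\ \varphi^*(t)=\prod_{m|d}(1-t^{d/m})^{-s_m}.
$$
Ebeling and Takahashi \cite{ET} extended the strange duality to pairs consisting of an invertible polynomial $f$ in three variables and its Berglund--H\"ubsch transpose $f^T$ \cite{BH}. In their version of Saito's relation, a reduced monodromy zeta function $\wz$ has to be replaced by a formal root. Here a root $\varphi^{(1/k)}$ of degree $k$ of $\varphi$ is a product of integer powers of binomials $1-t^m$ which is related to $\varphi$ as the zeta function of a map is related to that of its $k$th iterate. Such a root need not exist and need not be unique.

Let $f$ have $n$ variables and canonical degree $d$, and let $c$ and $c^T$ be the greatest common divisors of the canonical weights of $f$ and $f^T$. Ebeling and Gusein-Zade \cite{EG1} studied the relation
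\begin{equation}\label{duality}
\wz_{f^T}^{(1/c^T)}(t)=\left(\wz_f^{(1/c)*}(t)\right)^{(-1)^{n-1}}.
\end{equation}
We say that (\ref{duality}) \emph{holds} if there are roots satisfying it. They proved it for chains and loops, using geometric roots of the monodromy transformation. For non-degenerate $f$ in three variables, other than $x^2+y^2+z^r$, they proved that it holds as soon as both zeta functions have roots \cite[Theorem~2]{EG1}. In \cite{EG2} they derived it from a duality of Burnside rings whenever the group $G_f$ of diagonal symmetries of $f$ is cyclic. Their later papers (see, e.g., \cite{EG3,EG4,EG5}) deal with equivariant and orbifold invariants. To our knowledge, the relation (\ref{duality}) itself has not been studied for $n\ge4$ and non-cyclic $G_f$.

We shall decide it for all invertible polynomials, degenerate ones included. It is equivalent to an explicit finite system of congruences. Its version with rational exponents is equivalent to equalities between orbifold Euler characteristics (Theorem~\ref{criterion}). We also show that the three-variable theorem is true for every $n$ in the absence of three kinds of resonance, and thus for almost all non-degenerate polynomials (Theorem~\ref{nonres}).

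Without such a restriction the three-variable theorem does not extend: it fails for the quartic $x^3y+y^3z+z^3x+w^4$. Theorem~\ref{four} gives the complete classification for $n=4$. It shows in particular that for $n\le 4$ the existence of both roots always implies (\ref{duality}) with rational exponents. For every $n\ge5$ even this is false, and no other choice of the degrees repairs (\ref{duality}) (Theorem~\ref{five}).

%%%%%%%%%%%%%%%%%%%%%%
\section{Invertible polynomials}
An invertible polynomial is a polynomial $f=\sum_{i=1}^n\prod_{j=1}^n x_j^{E_{ij}}$ with $d:=|\det E|\ne0$. Its transpose $f^T$ is given by the transposed matrix. The weights $q_j$ are defined by $\sum_jE_{ij}q_j=1$. We put
$$
c=\gcd(dq_1,\dots,dq_n),\qquad \bd=d/c .
$$
A superscript $T$ marks the corresponding data of $f^T$, and $v_p$ denotes the $p$-adic valuation.

The monodromy transformation of the Milnor fibre $V_f=f^{-1}(1)$ is the element $h_f=(e^{2\pi iq_1},\dots,e^{2\pi iq_n})$ of the group $G_f\subset(\CC^*)^n$ of diagonal symmetries of $f$. It has order $\bd$. Its zeta function divided by $1-t$ is denoted by $\wz_f$. (A cyclic permutation of $m$ points has the zeta function $1-t^m$.)

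Call $I\subset\{1,\dots,n\}$ \emph{admissible} if exactly $|I|$ monomials of $f$ involve only variables from $I$. Let $d_I$ be the absolute value of the determinant of their exponents ($d_\emptyset=1$). Let $I^T$ be the set of the remaining monomials, regarded as a set of variables of $f^T$. Let $G_f^I$ be the isotropy group of the points of the coordinate torus $(\CC^*)^I$. We use the following facts from \cite[Section~1 and the proof of Theorem~1]{EG2}.
\begin{itemize}
\item The group $G_f$ has order $d$, and $G_{f^T}$ is its group of characters, by the pairing $\langle e^{2\pi i\xi},e^{2\pi i\xi'}\rangle=\exp(2\pi i\sum_{j,k}\xi_jE_{jk}\xi'_k)$. In particular $\langle h_{f^T},h_f\rangle=\exp(2\pi i\sum_j q_j)$.
\item For $I\ne\emptyset$, the Euler characteristic of $V_f\cap(\CC^*)^I$ is $(-1)^{|I|-1}d_I$ if $I$ is admissible and zero otherwise.
\item The map $I\mapsto I^T$ is a bijection between the admissible sets of $f$ and of $f^T$. The subgroup $G_f^I$ has index $d_I$ and its annihilator is $G_{f^T}^{I^T}$. Thus $d_Id_{I^T}=d$.
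\end{itemize}
Let $m_I$ be the order of $h_f$ in $G_f/G_f^I$. The number $c_I=d_I/m_I$ is the index of $G_f^I\langle h_f\rangle$, so it divides $c$.

As in \cite{MO}, we write $\sum s_m\La_m$ for $\prod(1-t^m)^{s_m}$ and put $\La_a\La_b=\gcd(a,b)\La_{\lcm(a,b)}$, $\La_1=1$, $\deg\La_m=m$. By the facts above, $1/\wz_f$ is written as
\begin{equation}\label{Z}
Z_f=\sum_{I\ \rm admissible}(-1)^{|I|}c_I\La_{m_I}=:\sum_{m|\bd}s_m\La_m .
\end{equation}
For a Thom--Sebastiani sum $f_1+f_2$, the admissible sets are the unions $I\cup J$ of admissible sets of the summands, and
\begin{equation}\label{union}
m_{I\cup J}=\lcm(m_I,m_J),\qquad c_{I\cup J}=c_Ic_J\gcd(m_I,m_J).
\end{equation}
Hence $Z_{f_1+f_2}=Z_{f_1}Z_{f_2}$.

We call $f$ \emph{non-degenerate} if all weights of $f$ and $f^T$ lie strictly between $0$ and $1$ and $f$ is a Thom--Sebastiani sum of \emph{atoms}, that is, of chains and loops
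\begin{align*}
C(a_1,\dots,a_k)&=x_1^{a_1}+x_1x_2^{a_2}+\dots+x_{k-1}x_k^{a_k} &&(k\ge1),\\
L(a_1,\dots,a_k)&=x_1^{a_1}x_2+x_2^{a_2}x_3+\dots+x_k^{a_k}x_1 &&(k\ge2).
\end{align*}
By \cite{KS}, this means that $f$ and $f^T$ have positive weights and isolated critical points at the origin. In a chain one then has $a_1,a_k\ge2$. Transposition reverses the order of the exponents of each atom.

A non-empty admissible set contained in one atom will be called \emph{basic}, and $m_I>1$ will be called its \emph{period}. A loop has only one basic set. The basic sets of a chain are $\{1,\dots,j\}$. Since $q_{j+1}=(1-q_j)/a_{j+1}$, their periods $m_j$ are the denominators of the $q_j$, one has $a_1=m_1\mid m_2\mid\dots\mid m_k$, and
\begin{equation}\label{chain}
v_p(m_{j+1})=v_p(m_j)+v_p(a_{j+1})\quad\mbox{if }p\mid m_j .
\end{equation}
For the atoms in at most two variables one gets $Z_{x^a}=1-\La_a$ and
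\begin{align}
Z_{C(a,b)}&=1-\La_a+\gamma\La_{ab/\gamma}, &&\gamma=\gcd(a-1,b),\label{C2}\\
Z_{L(a,b)}&=1+\gamma\La_m, &&\gamma=\gcd(a-1,b-1),\quad m=\gamma uv+u+v,\label{L2}
\end{align}
where $a=1+\gamma u$ and $b=1+\gamma v$ in (\ref{L2}).

For any invertible $f$, call a prime $p$ \emph{shared} if the Sylow $p$-subgroup of $G_f$ is not cyclic. The polynomials $f$ and $f^T$ have the same shared primes. The symmetry group of an atom is cyclic \cite{Kr}. So for non-degenerate $f$ a prime is shared if and only if it divides the determinants of two different atoms. We call a period shared if it is divisible by a shared prime.

%%%%%%%%%%%%%%%%%%%%%%
\section{Formal and geometric roots of the monodromy}
Let $B_D$ be the free abelian group generated by the $\La_N$ with $N\mid D$. Passing to the $k$th iterate of a map corresponds to the linear operator
$$
P_k\La_N=\gcd(N,k)\,\La_{N/\gcd(N,k)},
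$$
which preserves the degree. A root of degree $k$ is a preimage under $P_k$. Denote by $k_{[m]}$ the largest divisor of $k$ all of whose prime factors divide $m$.

\begin{lemma}\label{formal}
{\rm 1)} An element $Z=\sum s_m\La_m$ has a root of degree $k$ if and only if $k_{[m]}\mid s_m$ for all $m$. One root is then
$$
R_kZ=\sum_m\frac{s_m}{k_{[m]}}\,\La_{mk_{[m]}} .
$$
{\rm 2)} The kernel of $P_k$ on $B_D$ is generated by the elements $\La_{pN}-p\La_N$ with $p$ prime, $pN\mid D$ and $v_p(N)<v_p(k)$.
\end{lemma}

\begin{proof}
One has $N/\gcd(N,k)=m$ if and only if $N=mk_{[m]}e$ with $e\mid k/k_{[m]}$. In this case $P_k\La_N=ek_{[m]}\La_m$. This gives 1). The elements in 2) lie in the kernel. Modulo them, $\La_N$ equals $e\La_{mk_{[m]}}$, and the elements $\La_{mk_{[m]}}$ have linearly independent images.
\end{proof}

A root of $Z_f$ will mean a root of degree $c$. If one exists, then every common divisor of $m$ and $c$ divides $s_m$. Define an involution of $B_d$ by $\La_N^\vee=\La_{d/N}$. Then (\ref{duality}) holds if and only if there is a $\psi\in B_d$ with
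\begin{equation}\label{system}
P_c\psi=Z_f,\qquad P_{c^T}\psi^\vee=(-1)^nZ_{f^T}.
\end{equation}
We say that (\ref{duality}) holds \emph{with rational exponents} if there is such a $\psi$ in $B_d\otimes\QQ$. A natural candidate is
$$
\Psi_f=\sum_{I\ \rm admissible}(-1)^{|I|}\La_{d_I},\qquad\mbox{for which}\quad\Psi_f^\vee=(-1)^n\Psi_{f^T}.
$$
Following \cite{EG1,EG2}, a \emph{geometric root} of $h_f$ is an element $g\in G_f$ with $g^c=h_f$.

\begin{proposition}\label{geom}
A geometric root of $h_f$ exists if and only if no shared prime divides $\bd$. In this case $\Psi_f$ is a root of $Z_f$. If both $h_f$ and $h_{f^T}$ have geometric roots, then {\rm(\ref{duality})} holds.
\end{proposition}

\begin{proof}
Consider the component $h_p$ of $h_f$ in the Sylow subgroup $G_p$. If $p\nmid\bd$, then $h_p=1$. If $G_p$ is cyclic, then $h_p$ is the $c$th power of a generator. If $p\mid\bd$, then a $c$th root of $h_p$ has order $p^{v_p(\bd c)}=|G_p|$. This proves the first statement.

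The equality $v_p(c_I)=v_p(c)$ means that the $p$-part of $G_f^I$ is contained in $\langle h_p\rangle$. The subgroups of a cyclic $p$-group are totally ordered. So the equality is true if $p\mid m_I$ and $p$ is not shared. It is also true if $v_p(d_I)=v_p(d)$. It follows that
\begin{equation}\label{term}
v_p(\gcd(d_I,c))=v_p(c_I)\ \mbox{ unless $p$ is shared, $p\mid m_I$ and $v_p(d_I)<v_p(d)$.}
\end{equation}
If no prime is exceptional in (\ref{term}), then $P_c\La_{d_I}=c_I\La_{m_I}$. This gives the other two statements.
\end{proof}

\begin{remarks}
{\bf 1.} A geometric root need not have order $d$, and its existence does not force $G_f$ to be cyclic. For $f=C(3,2)+C(5,2)$ one has $\bd=15$, $c=4$ and $G_f\cong\ZZ/6\times\ZZ/10$. Here $h_f^4$ is a geometric root, whereas $Z_{f^T}=(1-\La_6)(1-\La_{10})$ has no root of degree $c^T=2$. For $f=C(3,2)$ the two geometric roots have the orders $3$ and $6$ and different zeta functions. The statements on geometric roots in \cite{EG1} and \cite[Section~5]{EG2} (we refer to the arXiv versions) should therefore be read as statements on geometric roots of order $d$. We do not use them.

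\noindent{\bf 2.} Proposition~\ref{geom} gives (\ref{duality}) for some non-cyclic groups, e.g., for $L(3,5)+L(3,9)$.
\end{remarks}

We now compare formal and geometric roots. As in the proof of \cite[Theorem~2]{EG1}, we do this by examining single coefficients $s_m$. Minimality of periods refers to divisibility.

\begin{lemma}\label{minimal}
Let $f$ be non-degenerate and let $Z_f$ have a root.
\begin{itemize}
\item[{\rm 1)}] If the period $m$ of a basic set $I$ is shared, then $s_m\ne\pm c_I$.
\item[{\rm 2)}] A minimal shared period is the period of at least two basic sets.
\item[{\rm 3)}] Let a minimal shared period $m$ occur in exactly $k\ge2$ atoms $f_1,\dots,f_k$, and let $\sigma_i$ be the coefficient of $\La_m$ in $Z_{f_i}$. Then no proper divisor of $m$ is a period, $m^{k-1}$ divides $c$ and $s_m$, and
$$
1+ms_m=\prod_{i=1}^k(1+m\sigma_i).
$$
In particular $m\mid\sum\sigma_i$. If all $\sigma_i=-1$, then $m=2$ and $k$ is even.
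\end{itemize}
\end{lemma}

\begin{proof}
1) Let $p\mid m$ be a shared prime and let $J$ be the set of the variables of all the other atoms. Then $p\mid d_J=c_Jm_J$. By (\ref{union}), $v_p(c_I)<v_p(c_{I\cup J})\le v_p(c)$. Now apply Lemma~\ref{formal}.

2) Let $m=m_I$ be a minimal shared period. A period of another atom which divides $m$ is shared and hence equal to $m$. So if $I$ is the only basic set of period $m$, it is the only admissible set contributing to $s_m$. This contradicts 1).

3) All prime factors of $m$ are shared, so no proper divisor of $m$ is a period. This gives the product formula. The divisibilities follow from (\ref{union}) and Lemma~\ref{formal}. If all $\sigma_i=-1$, then $|ms_m|\le(m-1)^k+1<m^k$. Thus $s_m=0$ and $(1-m)^k=1$.
\end{proof}

Call a non-degenerate polynomial \emph{resonant} if one of the following occurs:
\begin{itemize}
\item[(R1)] two basic sets of one chain have the same period;
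\item[(R2)] the period of a loop is also a period of another atom;
\item[(R3)] two of the monomials are squares of variables.
\end{itemize}
Each of the three exceptional families in \cite[Theorem~2]{EG1} is an instance of one of these conditions.

\begin{theorem}\label{nonres}
Let $f$ be a non-degenerate invertible polynomial in $n$ variables.
\begin{itemize}
\item[{\rm 1)}] If $f$ is not resonant, then $Z_f$ has a root if and only if $h_f$ has a geometric root.
\item[{\rm 2)}] If neither $f$ nor $f^T$ is resonant and both $Z_f$ and $Z_{f^T}$ have roots, then {\rm(\ref{duality})} holds, with the roots given by $\Psi_f$ and $\Psi_{f^T}$.
\item[{\rm 3)}] For fixed $n$ and $\varepsilon>0$, the number of resonant polynomials with all exponents at most $X$ is $O(X^{n-1+\varepsilon})$. Thus they have density zero.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $Z_f$ has a root and $h_f$ has no geometric root. By Proposition~\ref{geom} there is a shared period. Let $m$ be a minimal one. If (R1) and (R2) do not occur, Lemma~\ref{minimal} shows that $m$ is the first period of at least two chains and that all $\sigma_i=-1$. Then $m=2$, which is (R3). Together with Proposition~\ref{geom} this proves 1) and 2).

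For 3), fix all exponents but one. In (R1), $m_j=m_{j+1}$ forces $a_{j+1}$ to divide the numerator of $1-q_j$. In (R2), vary the exponent $a_1$ of the loop. The determinant $\Delta=a_1\cdots a_k\pm1$ of the loop is equal to $\gamma m$. Here $m$ is one of at most $n$ given numbers, and $\gamma$ divides the positive integer $\Delta q_1$, which does not depend on $a_1$ by Cramer's rule. In both cases the bound for the number of divisors leaves $O(X^\varepsilon)$ values of the free exponent. The case (R3) is obvious.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Duality of zeta functions}\label{sec:duality}
In this section $f$ is an arbitrary invertible polynomial. For a prime $p\mid d$ write
$$
\delta=v_p(d),\qquad\alpha=v_p(c),\qquad\beta=v_p(c^T),
$$
and let $S$ be the set of the primes with $\alpha+\beta>\delta$. A \emph{local test} at $p$ is one of the following pairs $(\theta_p,M_p)$, consisting of a function of $j\in\{0,\dots,\delta\}$ and a modulus. The bracket $[\,\cdot\,]$ is $1$ or $0$ according to whether the condition in it is true or not.
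$$
\begin{array}{c|l}
\alpha+\beta<\delta & (p^j[j\le\alpha],\,0),\quad (p^{\delta-j}[j\ge\delta-\beta],\,0),\\[2pt]
 & ([j=i],\,0)\ \mbox{ for }\alpha<i<\delta-\beta\\[4pt]
\alpha+\beta=\delta & (p^j,\,p^{\delta-\beta}),\quad(p^{\delta-j},\,p^{\delta-\alpha}),\quad(p^{\max(\alpha,\beta)-|j-\alpha|},\,0)\\[4pt]
\alpha+\beta>\delta & (p^j,\,p^{\delta-\beta}),\quad(p^{\delta-j},\,p^{\delta-\alpha}),\quad(p^j,\,p^2-1)
\end{array}
$$
A \emph{test} $(\theta,M)$ is obtained by choosing a local test at each $p\mid d$ and putting $\theta(N)=\prod_p\theta_p(v_p(N))$ and $M=\gcd_pM_p$. A congruence modulo $0$ is an equality.

For $r\mid\bd$, let $H_r$ be the subgroup of order $r$ of $\langle h_f\rangle$. The reduced orbifold Euler characteristic of $(V_f,H_r)$ in the sense of \cite{EG3} is
$$
\overline\chi_r(f)=\frac1r\sum_{g,g'\in H_r}\left(\chi\bigl(V_f^{\langle g,g'\rangle}\bigr)-1\right).
$$
Since $|H_r\cap G_f^I|=\gcd(r,\bd/m_I)$, one has
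\begin{equation}\label{chi}
\overline\chi_r(f)=-\frac1r\sum_m m\,s_m\gcd(r,\bd/m)^2 .
\end{equation}

\begin{theorem}\label{criterion}
Let $f$ be an invertible polynomial in $n$ variables.
\begin{itemize}
\item[{\rm 1)}] The relation {\rm(\ref{duality})} holds if and only if $c_{[m]}\mid s_m$ and $c^T_{[m]}\mid s^T_m$ for all $m$ and, for every test $(\theta,M)$,
$$
\sum_{m|\bd}\frac{s_m}{c_{[m]}}\,\theta\bigl(mc_{[m]}\bigr)\equiv(-1)^n\sum_{m|\bd^T}\frac{s^T_m}{c^T_{[m]}}\,\theta\Bigl(\frac{d}{mc^T_{[m]}}\Bigr)\pmod M .
$$
\item[{\rm 2)}] It holds with rational exponents if and only if $\overline\chi_r(f)=(-1)^n\overline\chi_{r'}(f^T)$ for all $r\mid\bd$ and $r'\mid\bd^T$ with $rr'=d$. This condition is empty if $cc^T\nmid d$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Omega$ be the quotient of $B_d$ by $\ker P_c+(\ker P_{c^T})^\vee$. Suppose that $\psi,\psi'\in B_d$ are roots of $Z_f$ and $Z_{f^T}$. The class
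$$
\omega_f=\psi-(-1)^n\psi'^{\,\vee}\in\Omega
$$
does not depend on their choice, and (\ref{system}) is solvable if and only if $\omega_f=0$. By Lemma~\ref{formal}, the relations defining $\Omega$ are
\begin{equation}\label{relations}
\La_{pN}=p\La_N\ \mbox{ if }v_p(N)<\alpha,\qquad \La_N=p\La_{pN}\ \mbox{ if }v_p(N)\ge\delta-\beta,
\end{equation}
where $pN\mid d$. Therefore $\Omega=\bigotimes_{p|d}\Omega_p$, where $\Omega_p$ has the generators $\lambda_j=\La_{p^j}$, $0\le j\le\delta$, and the relations
$$
\lambda_j=p^j\lambda_0\quad(j\le\alpha),\qquad\lambda_j=p^{\delta-j}\lambda_\delta\quad(j\ge\delta-\beta).
$$
Every local test respects these relations and so defines a homomorphism $\Omega_p\to\ZZ/M_p$. We compute $\Omega_p$.

If $\alpha+\beta<\delta$, then $\Omega_p$ is free with the basis $\lambda_0,\lambda_{\alpha+1},\dots,\lambda_{\delta-\beta-1},\lambda_\delta$. The local tests form the dual basis.

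If $\alpha+\beta=\delta$, then $\Omega_p$ is generated by $\lambda_0$ and $\lambda_\delta$ with the single relation $p^\alpha\lambda_0=p^\beta\lambda_\delta$. Hence
\begin{equation}\label{equal}
\Omega_p\cong\ZZ/p^{\min(\alpha,\beta)}\oplus\ZZ .
\end{equation}
For $\alpha\le\beta$ the summands are generated by $\lambda_0-p^{\beta-\alpha}\lambda_\delta$ and $\lambda_\delta$, and the first and third tests are the coordinates. For $\alpha\ge\beta$ one uses the second and third tests in the same way.

If $\alpha+\beta>\delta$, the relations between $\lambda_0$ and $\lambda_\delta$ are $p^j\lambda_0=p^{\delta-j}\lambda_\delta$ for $\delta-\beta\le j\le\alpha$. Comparing consecutive ones gives
$$
(p^2-1)p^{\delta-\beta}\lambda_0=(p^2-1)p^{\delta-\alpha}\lambda_\delta=0 .
$$
So $\Omega_p$ is finite. In its $p$-part the relations are equivalent to $p^{\delta-\beta}\lambda_0=p^{\delta-\alpha}\lambda_\delta=0$. After inverting $p$ they are equivalent to $\lambda_\delta=p^\delta\lambda_0$ and $(p^2-1)\lambda_0=0$. Thus the three tests give an isomorphism
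\begin{equation}\label{greater}
\Omega_p\cong\ZZ/p^{\delta-\beta}\oplus\ZZ/p^{\delta-\alpha}\oplus\ZZ/(p^2-1).
\end{equation}

Since $\bigotimes_p\ZZ/M_p=\ZZ/\gcd_pM_p$, an element of $\Omega$ is zero if and only if all tests vanish on it. Taking $\psi=R_cZ_f$ and $\psi'=R_{c^T}Z_{f^T}$ we get 1).

Over $\QQ$ one always has the roots $\psi=\sum(s_m/c)\La_{cm}$ and $\psi'=\sum(s^T_m/c^T)\La_{c^Tm}$, and the obstruction lies in $\Omega\otimes\QQ$. If $cc^T\nmid d$, this space is zero by (\ref{greater}), and there are no pairs $(r,r')$. Let $cc^T\mid d$. Then $\Omega_p$ has rank $\delta-\alpha-\beta+1$. The functions $\lambda_j\mapsto p^{\delta-|j-i|}$ with $\alpha\le i\le\delta-\beta$ respect the relations. They form a basis of the dual of $\Omega_p\otimes\QQ$, because the $k\times k$ matrix $(p^{-|i-j|})$ has the determinant $(1-p^{-2})^{k-1}$. Their products over all $p$ are the functions
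$$
\La_N\longmapsto d\,\frac{\gcd(N,r')}{\lcm(N,r')}=d\,\frac{\gcd(d/N,r)}{\lcm(d/N,r)}
$$
with $(r,r')$ as in 2). By (\ref{chi}), such a function takes the values $-\overline\chi_r(f)$ on $\psi$ and $-\overline\chi_{r'}(f^T)$ on $\psi'^{\,\vee}$. This proves 2).
\end{proof}

\begin{remarks}
{\bf 1.} The two sides of a relation in (\ref{relations}) have degrees which either coincide or differ by $(p^2-1)N$ with $v_p(N)\ge v_p(\bd^T)$. Hence (\ref{duality}) implies
\begin{equation}\label{degree}
\deg\omega_f\equiv0\pmod{\gcd(24,\bd^T)}.
\end{equation}
{\bf 2.} Let $r\ge2$ be prime to $d$. Adding $w^r$ to $f$, with a new variable $w$, changes neither $c$ and $c^T$ nor the existence of roots. It replaces $\Omega$ by $\Omega\otimes B_r$ and $\omega_f$ by $\omega_f\otimes(\La_1-\La_r)$. So the order of $\omega_f$ does not change.
\end{remarks}

Many of the congruences in Theorem~\ref{criterion} hold automatically. Call a prime \emph{critical} if it is shared and divides $\bd\,\bd^T$.

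\begin{proposition}\label{order}
Let $Z_f$ and $Z_{f^T}$ have roots. Suppose that every critical prime either lies in $S$ or does not divide the denominator of $q_1+\dots+q_n$. Then $\omega_f$ has finite order. Every prime factor $\ell$ of this order is critical and satisfies $p\equiv\pm1\pmod\ell$ for all $p\in S\setminus\{\ell\}$.
\end{proposition}

\begin{proof}
Let $\ell$ be a non-critical prime. We show that $\omega_f$ vanishes in $\Omega\otimes\ZZ_{(\ell)}$. For this we may use roots with coefficients in $\ZZ_{(\ell)}$. For an admissible $I$ and a prime $p\mid d$, put $i=v_p(d_I)$, $u=v_p(m_I)$ and $u'=v_p(m_{I^T})$. Define $\rho_p=\rho'_p=\lambda_i$ if $p$ is not critical, and
$$
\rho_p=p^{i-u-\alpha}\lambda_{\alpha+u},\qquad\rho'_p=p^{\delta-i-u'-\beta}\lambda_{\delta-\beta-u'}
$$
otherwise. By (\ref{term}),
$$
P_c\bigl({\textstyle\bigotimes_p}\rho_p\bigr)=c_I\La_{m_I},\qquad P_{c^T}\bigl(({\textstyle\bigotimes_p}\rho'_p)^\vee\bigr)=c_{I^T}\La_{m_{I^T}}.
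$$
So it suffices to show that $\rho_p=\rho'_p$ in $\Omega_p[1/p]$ for critical $p$.

If $p\in S$, then $\Omega_p[1/p]=\ZZ/(p^2-1)$ and both elements are equal to $p^i$.

If $p\notin S$, we argue as in \cite{EG3}. By assumption the $p$-parts $H$ and $H'$ of $\langle h_f\rangle$ and $\langle h_{f^T}\rangle$ annihilate each other. Their orders are $p^{\delta-\alpha}$ and $p^{\delta-\beta}$. Hence $\alpha+\beta=\delta$ and $H'$ is the annihilator of $H$. Let $K$ be the $p$-part of $G_f^I$. Then $p^u=[H:H\cap K]$ and, by duality, $p^{u'}=[K:H\cap K]$. Thus $u-u'=i-\alpha$. The isomorphism $\Omega_p[1/p]\to\ZZ[1/p]$, $\lambda_j\mapsto p^{-|j-\alpha|}$, sends $\rho_p$ and $\rho'_p$ to $p^{i-\alpha-2u}$ and $p^{\alpha-i-2u'}$. These numbers are equal.

Finally, if $\ell\nmid p(p^2-1)$ for some $p\in S$, then $\Omega\otimes\ZZ_{(\ell)}=0$ by (\ref{greater}).
\end{proof}

\begin{example}
Let $f$ be a sum of $k\ge3$ cubic loops $L(2,\dots,2)$ of lengths $n_1,\dots,n_k$, where length one means $x^3$. Then $d=\prod|(-2)^{n_i}-1|$, $\bd=\bd^T=3$, and $Z_f=Z_{f^T}=1+s_3\La_3$ with $1+3s_3=(-2)^n$. There are no geometric roots. All prime factors of $d$ lie in $S$, and only $3$ is critical. The group $\Omega\otimes\ZZ_{(3)}\cong(\ZZ/3)^2$ has the coordinates $\deg\psi$ and $\deg\psi^\vee$, and $\omega_f^\vee=\pm\omega_f$. It follows that (\ref{duality}) holds if and only if
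$$
(-2)^n\equiv1+(-1)^nd\pmod{3^{v_3(d)+1}}.
$$
Roots exist if and only if this congruence is true modulo $3^{v_3(d)}$. For the lengths $(1,1,7)$ the relation holds. For $(2,2,5)$ there are roots, but it fails.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomials in four variables}
Suppose that $f$ has at least one shared prime. Call a chain $C(a,b)$ \emph{special} (for $f$) if $b\mid a-1$ and $1\le v_p(a)\le v_p(b-1)$ for every shared prime $p$. For a special chain consider the condition
\begin{equation}\label{V}
v_\ell\Bigl(\frac{(b-1)\,d}{a\,c^2}\Bigr)\ge\tau_\ell\quad\mbox{for every shared prime }\ell,
\end{equation}
where $\tau_\ell$ is the minimum of $v_\ell(\bd)$ and of the numbers $v_\ell(p^2-1)$, $p\in S\setminus\{\ell\}$.

\begin{theorem}\label{four}
Let $f$ be a non-degenerate invertible polynomial in four variables, considered up to permutation of the variables.

\noindent{\rm 1)} If $f=x^2+y^2+g(z,w)$, then {\rm(\ref{duality})} fails. If $h_f$ and $h_{f^T}$ have geometric roots, then it holds.

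\noindent{\rm 2)} In all other cases, $Z_f$ and $Z_{f^T}$ both have roots if and only if, after interchanging $f$ and $f^T$ if necessary, $f$ is one of the following polynomials.
\begin{itemize}
\item[{\rm a)}] $L(a,b)+z^{ab-1}+w^r$ with $\gcd(a-1,b-1)=\gcd(ab-1,r)=1$. Here {\rm(\ref{duality})} holds.
\item[{\rm b)}] $L(a,a,a)+w^{a+1}$ with $a=1$ or $a=3$. Here {\rm(\ref{duality})} fails.
\item[{\rm c)}] $L(m-1,m-1)+L(a,b)$ with $m$ odd, $ab=2m+1$ and $\gcd(a-1,b-1)=2$. Here {\rm(\ref{duality})} holds if and only if $3\nmid m$.
\item[{\rm d)}] $C(a,b)+L(a',b')$, where the chain is special, the period of the loop is not shared, and $v_p(a'b'-1)\le v_p(b-1)$ for all shared $p$. Here {\rm(\ref{duality})} holds if and only if the chain satisfies {\rm(\ref{V})}.
\item[{\rm e)}] $C(a,b)+C(a',b')$, where both chains are special. Here {\rm(\ref{duality})} holds if and only if both satisfy {\rm(\ref{V})}.
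\item[{\rm f)}] $C(a,b)+C(b',a')$, where $C(a,b)$ and $C(a',b')$ are special, and $v_p(a')\le v_p(b-1)$, $v_p(a)\le v_p(b'-1)$ for all shared $p$. Here {\rm(\ref{duality})} holds.
\end{itemize}
{\rm 3)} Whenever $Z_f$ and $Z_{f^T}$ have roots, {\rm(\ref{duality})} holds with rational exponents.
\end{theorem}

\begin{proof}
In Steps 1--3 we assume that both $Z_f$ and $Z_{f^T}$ have roots and that $f$ is not covered by 1). In particular there is a shared prime. We show that $f$ or $f^T$ is in the list.

\smallskip
\emph{Step 1: $f=A+w^r$ with an atom $A$ in three variables.}
Let $m$ be the smallest period of $A$. The period $r$ is shared, so $s_r\ne-1$, which forces $m\mid r$. Then $m$ divides $c$ and all periods, and hence all $s_N$ with $N>1$. Therefore
\begin{equation}\label{modm}
Z_A-\La_r\equiv Z_f\equiv1\pmod m .
\end{equation}
The same applies to $f^T$.

Let $A=L(a_1,a_2,a_3)$ and $Z_A=1-\gamma\La_m$. By (\ref{modm}), $m=r$ and $m\mid\gamma+1$. Likewise $A^T$ has the period $r$ and thus the same $\gamma$. So $\gamma$ divides the canonical weights $a_2a_3-a_3+1$ of $A$ and $a_2a_3-a_2+1$ of $A^T$. By cyclic symmetry, $a_1\equiv a_2\equiv a_3\pmod\gamma$. Since $1\le a_i\le m-1\le\gamma$, all exponents are equal to one number $a$. Then $m=a+1$ divides $\gamma+1=a^2-a+2$, so $m\mid4$. This is b).

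Let $A=C(a_1,a_2,a_3)$, with the periods $m=m_1\mid m_2\mid m_3$. The argument above for $f^T$ gives $a_3\mid r$. By (\ref{chain}), the numbers $c_I$ of the basic sets of $A$ are prime to $m$. So by (\ref{modm}) every number in the list $m_1,m_2,m_3,r$ occurs in it at least twice. In particular $a_3\mid r\mid m_3$, and then $m_2\ne m_3$ by (\ref{chain}). Hence $m_1=m_2\ne m_3=r$. Now $a_2\mid m-1$, and $m$ divides $s_m=a_2-1$, so $a_2=1$. It follows that $r=a_1a_3\ge4$ and $Z_f=(1-\La_r)^2$. But $r$ divides $c$ and does not divide $s_r=r-2$, a contradiction.

\smallskip
From now on all atoms have at most two variables.

\smallskip
\emph{Step 2: a minimal shared period $m$ of $f$ or $f^T$, say of $f$, occurs in several atoms.}
We use Lemma~\ref{minimal},~3). By (\ref{C2}) and (\ref{L2}), such an atom either has $\sigma=-1$, or it is a loop or a chain $C(m,b)$ with $b\mid m-1$. In the last two cases we call it positive; then $1\le\sigma\le m-2$.

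Suppose that there is no positive atom. Then $m=2$, and $f$ is either $C(2,b)+z^2+w^r$ or $C(2,b)+C(2,b')$. In the latter case put $r=2b'$. Since $Z_{C(2,b)}=(1-\La_2)(1-\La_{2b})$ and $(1-\La_2)^2=1$, one has $Z_f=(1-\La_{2b})(1-\La_r)$. Both $2$ and $\gcd(2b,r)$ divide $c$. If $r\nmid2b$, then $s_{2b}=-1$. If $r$ is a proper divisor of $2b$, then $s_r=-1$. If $r=2b$, then $s_r=r-2\neq 0$. Each case contradicts Lemma~\ref{formal}.

Suppose that $m$ occurs in one positive atom and two others. Then $\sigma=2$, $m\ge4$ and $s_m=2m^2-3m$. This is not divisible by $m^2$.

Suppose that $m$ occurs in one positive atom $A$ and one atom which is not positive. Then $Z_A=1+\La_m$. If the second atom has two variables, its larger period $m'$ has $s_{m'}=\gamma(1+m)$ with $\gamma\mid m-1$, which is not divisible by $m$. So $f=A+z^m+w^r$ with $r\nmid m$, and $Z_f=(1-m\La_m)(1-\La_r)$. If $m\mid r$, then $s_r=m^2-1$, which is impossible. Hence $s_r=-1$ and $r$ is not shared. If $A$ is a loop, we get a). Otherwise $A=C(m,2)$ with $m$ odd. Then $s^T_m=-1$, contradicting Lemma~\ref{minimal},~1).

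Suppose that there are two positive atoms. Then $\sigma_1+\sigma_2=m$.
\begin{itemize}
\item Let them be a chain $C(m,b)$ and a loop. The periods of $C(b,m)$ do not divide $m$. So only the loop contributes to $s^T_m$, contradicting Lemma~\ref{minimal},~1).
\item Let them be chains $C(m,b)$ and $C(m,b')$. The divisors $b$ and $b'$ of $m-1$ have the sum $m+2$, so they are $m-1$ and $3$. Then $f^T=C(m-1,m)+C(3,m)$ and $3\mid c^T$. But $s^T_3=1$ for $m=4$ and $s^T_3=-1$ for $m>4$.
\item Let them be loops, with $\sigma_1\ge m/2$. By (\ref{L2}) the first one has $u=v=1$. Thus $\sigma_1=m-2$ and $\sigma_2=2$. One has $c=2m(m-2)$ and $s_m=m+c$. Since $v_2(s_m)<v_2(c)$, the number $m$ is odd. This is c).
\end{itemize}

\emph{Step 3: the remaining case.}
By Lemma~\ref{minimal},~2), a minimal shared period $m$ of $f$ belongs to a chain $C(m,b)$ with $b\mid m-1$. No period of another atom divides $m$, so $s_m=b-1$. This is not divisible by $m$. Hence $m\nmid c$, and by (\ref{union}) $m$ divides no period of another atom. It follows that \emph{every} shared period of $f$ belongs to a chain of this form. The same is true for $f^T$.

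We may assume that $f$ has a shared period. Atoms in one variable and loops have none. So $f$ is the sum of a chain $C(a,b)$ with $b\mid a-1$ and a second atom in two variables, and every shared prime divides both determinants. The exponents of a chain are periods of $f$ and of $f^T$ respectively. Therefore in each chain all shared primes divide the larger exponent, and the smaller exponent divides the larger one minus $1$. The period $ab/\gcd(a,b-1)$ of $C(b,a)$ is not shared, so $C(a,b)$ is special. In the same way, if the second atom is a chain, then it or its transpose is special.

For shared $p$ one has $v_p(c)=v_p(a'b'-1)$ in the case d), $v_p(c)=v_p(\gcd(a,a'))$ in the case e), and $v_p(c)=v_p(a')$, $v_p(c^T)=v_p(a)$ in the case f). The remaining conditions in d) and f) now follow from $c_{[a]}\mid s_a=b-1$ and its analogue for $f^T$.

\smallskip
\emph{Step 4: the polynomials in the list.} For each of them we give roots and compute $\omega_f$. It will always have finite order.

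a) Put $m=ab-1$. Then $f^T=f$, $c=m$, and $\Psi_f=(1-\La_{m^2})(1-\La_r)$ is a root of $Z_f=(1-m\La_m)(1-\La_r)$. So $\omega_f=0$.

b) For $a=1$ one has $Z_f=Z_{f^T}=1$, $d=4$, $c=c^T=2$ and $\omega_f=1-\La_4$. For $a=3$ one has $Z_f=Z_{f^T}=1+20\La_4$, $d=112$, $c=c^T=28$ and
$$
\omega_f=(1+5\La_{16})-(\La_{112}+5\La_7).
$$
The degrees $-3$ and $-66$ violate (\ref{degree}). The order is finite by Proposition~\ref{order}, since $\sum q_j\in\ZZ$.

c) Here $f^T=f$, $d=2m^2(m-2)$, and $1+\La_{m^2}+\La_d$ is a root. So $\omega_f=\La_{m^2}-\La_{2(m-2)}$. By (\ref{greater}), $\Omega_2=\ZZ/3$, and hence $3\Omega=0$. If $3\mid m$, then (\ref{degree}) is violated. If $m\equiv2\pmod3$, then $\Omega_3=\ZZ/8$ and $\Omega=0$. If $m\equiv1\pmod3$, then $3\nmid d$ and $\alpha+\beta\ge\delta$ for all $p$. So (\ref{relations}) gives $\La_N=N\La_1$ for all $N$, and $\omega_f=(m^2-2m+4)\La_1=0$.

In the cases d), e), f), the non-shared prime factors of $a$ do not divide $c$. So the conditions give $c_{[a]}\mid b-1$. The two basic sets of $C(a,b)$ contribute $(b-1)\La_a$ to $Z_f$ and $\La_{ab}-\La_a$ to $\Psi_f$. Put
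$$
\eta=\frac{b-1}{c_{[a]}}\,\La_{ac_{[a]}}+\La_a-\La_{ab}.
$$
Define $\eta'$ for $C(a',b')$ in the same way, with $c^T$ in place of $c$ in the case f). Correcting the terms of $\Psi_f$ and $\Psi_{f^T}$ which are exceptional in (\ref{term}), we obtain the following roots.
$$
\begin{array}{c|ccc}
 & {\rm d)} & {\rm e)} & {\rm f)}\\ \hline
Z_f & \Psi_f+\eta & \Psi_f+\eta+\eta' & \Psi_f+\eta(1-\La_{b'})\\
Z_{f^T} & \Psi_{f^T} & \Psi_{f^T} & \Psi_{f^T}+\eta'(1-\La_b)
\end{array}
$$

d), e) One has $\omega_f=\eta$ or $\omega_f=\eta+\eta'$. A shared prime $\ell$ divides $c$ and does not divide $\bd^T$, so it lies in $S$. By Proposition~\ref{order} it suffices to compute in $\Omega\otimes\ZZ_{(\ell)}$ for these $\ell$. By the description of the groups $\Omega_p$, this is a free module over $\ZZ/\ell^{\tau_\ell}$. Up to a unit, $\La_N$ is $\ell^{v_\ell(d/N)}$ times an element of its product basis.

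Since $b\mid c$, we have $\La_a-\La_{ab}=(1-b)\La_a$. This vanishes because $v_\ell(b-1)\ge v_\ell(a)$. Hence $\eta$ vanishes for all $\ell$ if and only if (\ref{V}) is satisfied. In the case e), $\eta$ and $\eta'$ are multiples of different basis elements. Indeed, since $a>b-1$, there is a prime $p$ with $v_p(a)>v_p(b-1)$. It is not shared, and it has $\alpha=0$ and $\beta=v_p(b-1)<\delta$. The factors of $\eta$ and $\eta'$ at $p$ are the distinct basis elements $\lambda_\delta$ and $\lambda_0$.

f) One has $\sum q_j=\frac{a+b-1}{ab}+\frac{a'+b'-1}{a'b'}$, and no shared prime divides the denominator of this number. So Proposition~\ref{order} applies. Since $b'$ is prime to $\bd^T$, (\ref{relations}) gives $\eta(1-\La_{b'})=(b'-1)\eta\La_{b'}$ in $\Omega$. Together with the symmetric statement this shows that $\omega_f\in(b-1)\Omega+(b'-1)\Omega$. The set $S$ is empty, since $ab'\mid\bd$ and $a'b\mid\bd^T$. So by (\ref{equal}), for shared $\ell$, the module $\Omega\otimes\ZZ_{(\ell)}$ is a direct sum of copies of $\ZZ_{(\ell)}$ and of $\ZZ/\ell^k$, where $k=v_\ell(\gcd(a,a'))$. The element $\omega_f$ is a torsion element divisible by $\ell^k$, so it is zero there. Thus $\omega_f=0$.

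\smallskip
\emph{Step 5: $f=x^2+y^2+g$.} Assume that both roots exist. We have to show that $\omega_f$ is non-zero and of finite order. One has $Z_f=Z_g$. Moreover $c=2c_g$ if $\bd_g$ is odd and $c=4c_g$ otherwise.

For a sum of two or four squares, $\omega_f=1-\La_d$, and (\ref{degree}) and Proposition~\ref{order} apply. Let $g=z^r+w^{r'}$ with $(r,r')\ne(2,2)$. By Theorem~\ref{nonres} for $g$, the exponents are coprime. They are odd because $s_r=s_{r'}=-1$. Remark~2 of Section~\ref{sec:duality} reduces this case to that of two squares.

Let $g$ be an atom. After transposition we may assume that it is not a chain $C(a,b)$ with $b\mid a-1$. Then the coefficient of $\La_{\bd_g}$ in $Z_f$ is $c_g$, so $\bd_g$ is odd. The only shared prime is $2$, and for it $\alpha=\delta-1$ and $\beta\ge1$. If $d_g$ is odd, so is the denominator of $\sum q_j$. If $d_g$ is even, then $4\mid c^T$ and $2\in S$. So $\omega_f$ has finite order.

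Define a homomorphism $\Omega\to\ZZ/2$ by the local test $(2^{\delta-j},2)$ at $2$ and by $\lambda_j\mapsto1$ at the odd primes. It kills $R_cZ_f$ and sends $(R_{c^T}Z_{f^T})^\vee$ to $\sum_{m\ \rm odd}s^T_m\equiv\deg Z_{f^T}$. For $g=C(a,b)$ the exponent $a$ is odd, and so is $\deg Z_{f^T}=ab-b+1$. For a loop as in (\ref{L2}), choose a prime $p$ with $v_p(m)>v_p(\gamma)$. It is odd and has $\alpha+\beta<\delta$. Use $\lambda_j\mapsto[j\ge\delta-\beta]$ at this prime instead. Then only the term $\La_d$ of $\omega_f$ survives. In both cases $\omega_f\ne0$.

Together with Proposition~\ref{geom} this proves all the statements.
\end{proof}

By Remark~2 of Section~\ref{sec:duality}, Theorem~\ref{four} also settles $n\le3$. In particular it contains \cite[Theorem~2, 1)]{EG1}, and statement 3) is true for all $n\le4$.

\begin{example}
The polynomials $C(6,5)+L(3,5)$ and $C(10,3)+L(3,5)$ are of type d), with $d=420$, $S=\{2\}$ and $\tau_2=1$. One has $c=10$ and $c=6$ respectively. So (\ref{duality}) holds for the first one and fails for the second one. It also fails for $L(26,26)+L(5,11)$, which is of type c).
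\end{example}

%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomials in five or more variables}
It was observed in \cite{EG1} that the zeta function of $x^2+y^2+z^r$ becomes self-dual if one changes the degree used in the Saito duality. In general neither this remedy nor rational exponents help.

\begin{theorem}\label{five}
Let $n\ge5$, let $p_6,\dots,p_n$ be distinct primes greater than $11$, and let
$$
f=x_1^3+x_1x_2^8+x_2x_3^{11}+x_4^3x_5+x_5^5x_4+x_6^{p_6}+\dots+x_n^{p_n}.
$$
Then $\wz_f$ and $\wz_{f^T}$ have roots of the degrees $c=44$ and $c^T=12$, but {\rm(\ref{duality})} fails even with rational exponents. Moreover, there are no positive integers $k,k',D$ such that a root of degree $k$ of $\wz_f$ is Saito dual with respect to $D$ to a root of degree $k'$ of $\wz_{f^T}$ or to its inverse.
\end{theorem}

\begin{proof}
The chain $W=C(3,8,11)$ has the weights $(\frac13,\frac1{12},\frac1{12})$, and $C(11,8,3)$ has the weights $(\frac1{11},\frac5{44},\frac{13}{44})$. By (\ref{Z}),
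$$
Z_W=1-\La_3-20\La_{12},\qquad Z_{W^T}=1-\La_{11}-4\La_{44}.
$$
The elements $Z_f$ and $Z_{f^T}$ are obtained from these by multiplication with
$$
(1+2\La_7)\prod_{i=6}^n(1-\La_{p_i})=:\sum_eu_e\La_e .
$$
One finds $c=44$ and $c^T=12$, and Lemma~\ref{formal} shows that the roots exist.

For $n=5$ one has $\bd=84$, $\bd^T=308$ and $d=12\cdot308$. Formula (\ref{chi}) gives $\overline\chi_{12}(f)=180$ and $\overline\chi_{308}(f^T)=-324$. By Theorem~\ref{criterion}, $\omega_f$ has infinite order. Remark~2 of Section~\ref{sec:duality} extends this to all $n$.

Now suppose that $\psi\in B_D$ satisfies $P_k\psi=Z_f$ and $P_{k'}\psi^\vee=\pm Z_{f^T}$, where the dual is taken with respect to $D$. Put $U=7p_6\cdots p_n$. Then $U\mid D$, and $kk'$ is prime to $U$ by Lemma~\ref{formal}. Write $D=D'D''$ with $D''=D_{[U]}$, and $\psi=\sum_{e|D''}\psi_e\La_e$ with $\psi_e\in B_{D'}$. Then, with duals taken with respect to $D'$,
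$$
P_k\psi_e=u_eZ_W,\qquad P_{k'}\psi_e^\vee=\pm u_{D''/e}Z_{W^T}.
$$
If $D''\ne U$, then $u_{D''}=0$ and we put $\phi=\psi_1$. If $D''=U$, then $u_U=2u_{U/7}$ and we put $\phi=\psi_1-2\psi_7$. In both cases $P_{k'}\phi^\vee=0$, and $\deg\phi$ is an odd multiple of $\deg Z_W=-242$.

On the other hand, $\La_{44}$ occurs in $Z_{f^T}$, so $v_2(D')\ge v_2(k')+2$. By Lemma~\ref{formal}, $\phi$ is therefore an integral combination of elements $\La_N-p\La_{pN}$ in which $p$ is odd or $4\mid N$. Their degrees $(1-p^2)N$ are divisible by $4$. This is a contradiction.
\end{proof}

\end{document}
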